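\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Cutting Pseudo-Segments into Extendible Pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
    We show that $\Theta(n \log n)$ cuts are needed, in the worst
    case, before a family of $n$ pseudo-segments can be extended to an
    arrangement of pseudolines. This settles Problem~34 of the Open
    Problems Project. The lower bound holds for $x$-monotone curves,
    so Chan's $O(n \log n)$ bound for that case is optimal. The upper
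    bound requires no monotonicity, and it cuts every curve only
    $O(\log n)$ times.
\end{abstract}

\section{Introduction}

Many arguments about lines in the plane use only the fact that two
lines cross once, and so they carry over to pseudolines. Even
point--line duality has such an analogue \cite{AS05}. A standard way
to handle more complicated curves, introduced by Tamaki and Tokuyama
\cite{TT98}, is to cut them into \emph{pseudo-segments}; that is, into
arcs of which any two cross at most once.

However, while every segment lies on a line, a family of
pseudo-segments need not lie on an arrangement of pseudolines. In the
figure below, the right end of $\ell$ cannot be continued to infinity
without meeting $r$ or $s$ a second time.

\begin{center}
\begin{tikzpicture}[scale=0.55, thick]
    \draw (-0.5,0) -- (6.5,0) node[right] {$s$};
    \draw (0,-1) node[left] {$\ell$} -- (2,3) -- (4,1);
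    \draw (2,1) -- (4,3) -- (6,-1) node[right] {$r$};
    \fill (0.5,0) circle (3pt) node[above left] {$u$};
    \fill (3,2) circle (3pt) node[above] {$v$};
    \fill (5.5,0) circle (3pt) node[above right] {$w$};
\end{tikzpicture}
\end{center}

A family that does lie on such an arrangement is called
\emph{extendible}. In his work on levels in arrangements, Chan
\cite{Cha03} used a segment tree to cut any $n$ $x$-monotone
pseudo-segments into $O(n \log n)$ extendible ones. Agarwal, Aronov
and Sharir \cite{AAS03} used this result to bound the complexity of
many faces. Problem~34 of the Open Problems Project \cite{TOPP} asks
for the true worst-case number of cuts. We determine it up to a
constant factor.

\medskip\noindent
\textbf{A lower bound of $\Omega(n \log n)$.}
We construct $n$ $x$-monotone pseudo-segments that require
$\Omega(n \log n)$ cuts. The cuts may be placed anywhere, and the
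pseudolines need not be monotone. To our knowledge, no superlinear
lower bound was known. See Theorem~\ref{thm:lower}.

Choosing the cuts is a covering problem, since every copy of the
triangle $uvw$ above has to be hit. We solve the dual packing problem,
by fitting $\Omega(n \log n)$ such triangles into one family so that
no point lies on more than four of them. The curves are rounded
versions of lines, and the rounding makes them run side by side over
dyadic intervals of all lengths. The triangles come from the rule that
orders the curves on these intervals.

\medskip\noindent
\textbf{An upper bound without monotonicity.}
We show that any $n$ pseudo-segments become extendible after each one
is cut $O(\log n)$ times. If cuts are allowed only at crossing points,
as in \cite{TOPP}, then $O(n \log n)$ cuts in total still suffice. See
Theorem~\ref{thm:upper}.

For general curves there are no vertical slabs on which to build a
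segment tree, and we replace the slabs by a hierarchy of topological
disks. When a disk is subdivided, the number of endpoints in it has to
halve, and each curve may cross the new boundaries only a constant
number of times. In addition, the smaller disks have to be convex with
respect to the curves that pass through the large one. To achieve
this, we look at a median cell of the arrangement of these passing
curves. Outside this cell we cut along the curves themselves. Inside
it, convexity imposes no condition, and we use a separator made of
three paths with constant crossing number.

Two consequences follow. If the number of crossings is at most $\chi$,
where $n \leq \chi \leq n^2$, then the tight bound is
$\Theta(n \log (2\chi/n))$. Also, every simple drawing of a graph
becomes pseudolinear after a logarithmic number of subdivisions per
edge.

\paragraph{Previous work.}
The closest earlier result is the bound of Chan \cite{Cha03} mentioned
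above, and our rule for placing cuts in the hierarchy is the segment
tree rule that he used. Thomassen \cite{Tho88} studied configurations
like the one in the figure as obstructions to straight-line drawings.
Arroyo, Bensmail and Richter \cite{ABR18} characterized the extendible
families, and we rely on their theorem. Our separator is a variant of
the fundamental cycle and shortest path separators of Lipton and
Tarjan \cite{LT79} and Thorup \cite{Tho04}. Suk and Zhou \cite{SZ26}
recently used planar separators to decompose arrangements of general
curves, and obtained a crossing-sensitive bound for the different
problem of cutting pseudo-circles into pseudo-segments.

\paragraph{Organization.}
Section~\ref{sec:cycles} restates the problem as one of hitting
cycles. The lower bound is proved in Section~\ref{sec:lower}, and the
upper bound and its consequences in Section~\ref{sec:upper}.
Section~\ref{sec:conclusions} lists some remaining questions.

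\section{Extendibility as a covering problem}
\label{sec:cycles}

A family of \emph{pseudo-segments} is a finite set $S$ of simple arcs
in the plane, any two of which are disjoint or have a single common
point, at which they properly cross. We assume that no three arcs have
a common point (but see Remark~\ref{rem:multiple}). After a
homeomorphism of the plane, the arcs are polygonal.

A \emph{pseudoline} is the image of a line under a homeomorphism of
the plane. In an \emph{arrangement} of pseudolines, every two have
exactly one common point, and they cross there. A set of arcs is
\emph{extendible} if its arcs lie on distinct pseudolines of an
arrangement. To \emph{cut} at a point $z$ is to replace every arc
having $z$ in its relative interior by its two closed subarcs ending
at $z$.

For a set of arcs $\Sigma$, let $G(\Sigma)$ be the plane graph that
they form. Its vertices are the endpoints and the crossings.

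\begin{theorem}[{\cite[Theorem 1.1]{ABR18}}]
    \label{thm:abr}
    Let $\Sigma$ be a finite set of simple arcs, such that any two
    share finitely many points, and each shared point is a crossing of
    the two or an endpoint of one of them. Call a vertex $v$ of a
    cycle $C$ of $G(\Sigma)$ a \emph{rainbow} if the edges at $v$ that
    lie in the closed disk bounded by $C$ belong to distinct arcs.
    Then $\Sigma$ is extendible if and only if every cycle of
    $G(\Sigma)$ has at least three rainbows.
\end{theorem}

Let $S$ be a family of pseudo-segments and let $C$ be a cycle of
$G(S)$. Every vertex of $C$ is a crossing, and one, two or three of
the four quadrants at this crossing lie inside $C$. The number is two
exactly when $C$ stays on the same arc.

\begin{defn}
    A vertex of $C$ is a \emph{convex corner} if one of its quadrants
    is inside $C$, and a \emph{reflex corner} if three are. The
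    corners divide $C$ into \emph{sides}. The cycle is \emph{bad} if
    it has at most two convex corners. A set of points \emph{blocks}
    $S$ if it contains a point of every bad cycle.
\end{defn}

Thus, the rainbows of $C$ are its convex corners, and at a reflex
corner both arcs continue into the interior of $C$. Every cycle has at
least three corners, because the arcs are simple and no two meet
twice.

\begin{example}
    \label{ex:hook}
    Let $\ell, r, s$ be $x$-monotone pseudo-segments whose crossings
    $u = \ell \cap s$, $v = \ell \cap r$ and $w = r \cap s$ appear in
    this order from left to right. Suppose that $v$ is above $s$, and
    that $\ell$ passes at $v$ from above $r$ to below $r$. The cycle
    $uvw$ encloses the points that lie above $s$ and below the chain
    formed by $\ell$ and $r$, so $\ell$ enters its interior at $v$.
    Hence $v$ is reflex and the cycle is bad. We call such a cycle a
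    \emph{hook}.
\end{example}

The next lemma shows that the natural variants of the problem agree up
to a constant factor.

\begin{lemma}
    \label{lem:block}
    Let $S$ be a family of pseudo-segments, and let $X$ be a finite
    set of points on its arcs.
    \begin{enumerate}
        \item[(A)] If $S$ becomes extendible by cutting at $X$, or by
        erasing arbitrarily small neighborhoods of the points of $X$,
        then $X$ blocks $S$.

        \item[(B)] If $X$ blocks $S$ and contains no vertex of $G(S)$,
        then $S$ becomes extendible by cutting at three points next to
        each point of $X$. It also becomes extendible by cutting at no
        more than $5|X|$ crossing points.
    \end{enumerate}
\end{lemma}

\begin{proof}
    (A) A bad cycle that avoids $X$ is unaffected, and still has at
    most two rainbows.

    (B) Cutting does not change the cycles as point sets, and convex
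    corners remain rainbows. A cut point is a rainbow of every cycle
    through it, since all its edges belong to different pieces. By
    Theorem~\ref{thm:abr}, it is enough to place three cuts on every
    bad cycle. Three cuts on the edge containing $x$, for each
    $x \in X$, do this. Alternatively, for each $x \in X$ that lies on
    a cycle, take an end $u$ of its edge, and cut at $u$ and at those
    of its at most four neighbors that are crossings. As $G(S)$ has no
    parallel edges, a cycle through $x$ contains $u$ and two of these
    neighbors.
\end{proof}

\section{Pseudo-segments that require many cuts}
\label{sec:lower}

Fix an integer $k \geq 1$. The \emph{columns} are the integers
$-1, 0, \ldots, 2^k$. For $0 \leq j \leq k$ let
\[
    q_j(x) = \lfloor x / 2^{k-j} \rfloor .
\]
A \emph{$j$-block} is a maximal set of columns on which $q_j$ is
constant. We write a number $a \in \{0, \ldots, 2^k-1\}$ in binary as
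$a = \sum_{j=0}^{k-1} a_j 2^{k-1-j}$. The $j$-block of $a$ consists of
the numbers with the same digits $a_0, \ldots, a_{j-1}$, and $a$ lies
in its right half exactly when $a_j = 1$.

For a \emph{slope vector}
$\omega = (\omega_0, \ldots, \omega_{k-1}) \in \{0,1,2\}^k$, define
\[
    h_\omega(x) = \sum_{j=0}^{k-1} \omega_j \, 3^j q_j(x).
\]
Let $M = 6^k$. For $0 \leq x < 2^k$ we have
$0 \leq h_\omega(x) \leq \sum_{j<k} 2 \cdot 6^j < M$.

\begin{lemma}
    \label{lem:slopes}
    Let $j$ be the largest index at which $\omega$ and $\omega'$
    differ, and assume that $\omega_j > \omega'_j$. Then
    $h_\omega - h_{\omega'}$ is constant on every $j$-block, and it
    strictly increases from each $j$-block to the next.
\end{lemma}

\begin{proof}
    The difference involves only $q_0, \ldots, q_j$, which are
    constant on $j$-blocks. Between consecutive $j$-blocks, $q_j$
    grows by $1$, and each $q_i$ with $i<j$ grows by $0$ or $1$. So
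    the difference grows by at least $3^j - 2\sum_{i<j} 3^i = 1$.
\end{proof}

\paragraph{The construction.}
For every $y \in \{0, \ldots, 3M-1\}$ we take the following curves.
\begin{itemize}
    \item A \emph{track} $\gamma(a,y)$ for every
    $a \in \{0, \ldots, 2^k-1\}$. Its slope vector is
    $\omega(a) = (2a_0, \ldots, 2a_{k-1})$.

    \item A \emph{floor} $s(\omega,y)$ for every slope vector of the
    form $\omega = (0, \ldots, 0, 1, \omega_{j+1}, \ldots,
    \omega_{k-1})$, where $0 \leq j < k$, the entry $1$ has index $j$,
    and the later entries are in $\{0,2\}$. There are $2^k-1$ such
    vectors.
\end{itemize}
The \emph{level} at column $x$ of a curve with slope vector $\omega$
and parameter $y$ is the integer $y + h_\omega(x)$. The curve is the
$x$-monotone polygonal line having, at each column $x$, a vertex
$(x,\, y + h_\omega(x) + \theta)$. The offset $\theta \in (0,1)$
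depends on the curve and the column, and is chosen as follows.

Curves with the same level at $x$ are \emph{tied} at $x$. They have
distinct slope vectors. Let
\[
    d(a,x) = \bigl| \{\, 0 \leq i \leq k : q_i(a) = q_i(x) \,\} \bigr|.
\]
We choose the offsets so that the curves tied at $x$ appear in the
following order, from bottom to top. The floors come first, in the
lexicographic order of their slope vectors. The tracks $\gamma(a,y)$
come next, by \emph{decreasing} $d(a,x)$, and by increasing $a$ when
these values are equal. Subject to this, the offsets are generic, so
that no three curves have a common point.

Finally, we erase from each track $\gamma(a,y)$ a tiny arc around its
vertex at column $a$, containing no crossing. This leaves a left part
$\ell(a,y)$ and a right part $r(a,y)$. Let $S_k$ consist of all these
parts and all the floors. Then
\[
    |S_k| = 3M \, (2 \cdot 2^k + 2^k - 1) < 9 \cdot 12^k .
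\]

Two tracks $\gamma(a,y)$ and $\gamma(a',y')$ are \emph{partners} if,
for some $j$, we have $a_j = 1$ and $a' = a - 2^{k-1-j}$, and the
tracks are tied on the $j$-block $I$ that contains $a$ and $a'$. On
the left half of $I$ we have $d(a,x) = j+1 < d(a',x)$, and on the
right half $d(a',x) = j+1 < d(a,x)$. Together with
Lemma~\ref{lem:slopes}, this gives the position of $\gamma(a,y)$
relative to $\gamma(a',y')$ at every column:
\begin{equation}
    \label{eq:partners}
    \begin{array}{c|c|c|c}
        \text{left of } I & \text{left half of } I &
        \text{right half of } I & \text{right of } I \\ \hline
        \text{below} & \text{above} & \text{below} & \text{above}
    \end{array}
\end{equation}

\begin{lemma}
    \label{lem:pseudo}
    The set $S_k$ is a family of pseudo-segments.
\end{lemma}

\begin{proof}
    Consider two of the curves, before anything is erased. They cross
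    once between two consecutive columns if their vertical order
    changes there, and otherwise they do not meet there. If they have
    the same slope vector, then their levels differ by a nonzero
    constant and they are disjoint.

    Otherwise, let $j$ be the largest index at which their slope
    vectors differ. By Lemma~\ref{lem:slopes}, the difference of their
    levels is monotone, and it vanishes either nowhere or on exactly
    one $j$-block $I$. So they cross at most once, unless $I$ exists
    and their order varies on $I$.

    The order does not vary on $I$ if one of the curves is a floor.
    So assume that they are tracks $\gamma(a,y)$ and $\gamma(a',y')$.
    If $a \notin I$ then $d(a,\cdot)$ is constant on $I$ and is at
    most $j$, while if $a \in I$ then $d(a,\cdot) \geq j+1$ on $I$.
    The same holds for $a'$. Hence the order can vary only if both $a$
    and $a'$ are in $I$. In this case they have the same digits before
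    index $j$, and also after it, so the tracks are partners.

    It remains to check partners, with $a' < a$ as in
    \eqref{eq:partners}. They cross three times: once to the left of
    $a'$, once between $a'$ and $a$, and once to the right of $a$.
    These crossings belong to three different pairs of parts, namely
    the two left parts, the parts $\ell(a,y)$ and $r(a',y')$, and the
    two right parts.
\end{proof}

\begin{lemma}
    \label{lem:packing}
    The family $S_k$ has $k \, 12^k / 2$ hooks such that every point
    of the plane lies on at most four of them.
\end{lemma}

\begin{proof}
    Take any triple $(a,j,y)$ with $a_j = 1$ and $M \leq y < 2M$.
    There are $k 2^{k-1} M = k\,12^k/2$ such triples. Let
    $I = \{b, \ldots, e\}$ be the $j$-block of $a$, and let
    $\{b, \ldots, c\}$ be its left half. Set
    \begin{align*}
        a' &= a - 2^{k-1-j}, &
        y' &= y + h_{\omega(a)}(a) - h_{\omega(a')}(a), \\
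        \omega &= (0, \ldots, 0, 1, 2a_{j+1}, \ldots, 2a_{k-1}), &
        y'' &= y + h_{\omega(a)}(a) - h_{\omega}(a).
    \end{align*}
    Both $y'$ and $y''$ are in $\{0, \ldots, 3M-1\}$, so the curves
    $\ell = \ell(a,y)$, $r = r(a',y')$ and $s = s(\omega,y'')$ belong
    to $S_k$.

    The vectors $\omega(a)$, $\omega$ and $\omega(a')$ agree after
    index $j$, and their entries at index $j$ are $2$, $1$ and $0$.
    By Lemma~\ref{lem:slopes}, the two tracks and the floor are tied
    on all of $I$, so both tracks are above $s$ there. By the same
    lemma, $\ell$ is below $s$ at column $b-1$, and $r$ is below $s$
    at column $e+1$. Note that $b \leq a' \leq c < a \leq e$. Thus
    $\ell$ crosses $s$ over the interval $(b-1,b)$, and $r$ crosses
    $s$ over $(e,e+1)$. By \eqref{eq:partners}, $\ell$ passes from
    above $r$ to below $r$ over $(c,c+1)$. So the three curves form a
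    hook, as in Example~\ref{ex:hook}.

    For a set $J$ of consecutive columns, let $J^+$ be the open
    interval $(\min J - 1, \max J + 1)$. Each side of our hook lies
    over such an interval. The set $J$ is the left half of $I$ for the
    side on $\ell$, the right half of $I$ for the side on $r$, and $I$
    itself for the side on $s$. We claim that the sets $J$ of the
    sides on any one curve are pairwise disjoint.

    Indeed, a hook on a given left part $\ell(a,y)$ is determined by
    $j$, and $J$ is the half of the $j$-block of $a$ that does not
    contain $a$. These halves are disjoint for different $j$. The same
    argument applies to a right part $r(a',y')$, with $a'$ in the role
    of $a$. A floor determines $j$ and the digits
    $a_j, \ldots, a_{k-1}$, and then the block $I$ determines $a$, and
    with it $y$. So different hooks on a floor have different
    $j$-blocks.

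    If a real number $x$ is in $J^+$, then $J$ contains
    $\lfloor x \rfloor$ or $\lceil x \rceil$. Hence a point of a curve
    lies on at most two of the sides carried by this curve, and a
    point lies on at most two curves.
\end{proof}

\begin{theorem}
    \label{thm:lower}
    For every $n \geq 108$ there is a family of $n$ $x$-monotone
    pseudo-segments that needs $\Omega(n \log n)$ cuts to become
    extendible.
\end{theorem}

\begin{proof}
    Take the largest $k$ with $9 \cdot 12^k \leq n$, and add isolated
    segments to $S_k$ until there are $n$ curves. By
    Lemma~\ref{lem:block}~(A), every hook must contain a cut. By
    Lemma~\ref{lem:packing}, the number of cuts is at least
    $k \, 12^k / 8 = \Omega(n \log n)$.
\end{proof}

\section{Cutting arbitrary pseudo-segments}
\label{sec:upper}

A \emph{region} is the interior of a simple polygon. A \emph{family of
arcs in} a region $R$ is a family of polygonal pseudo-segments whose
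relative interiors lie in $R$. An endpoint of an arc is \emph{loose}
if it lies in $R$, and not on $\partial R$. An arc with no loose end
is a \emph{chord}.

We divide regions into smaller regions by polygonal curves, called
\emph{walls}. Walls are always in general position: they avoid the
endpoints and the crossings of the arcs, and they meet the arcs only
in proper crossings.

\subsection{Dividing a region}

\begin{lemma}
    \label{lem:path}
    Consider a family of arcs in $R$, and a point $p \in R$ on none of
    them. There is a simple path in $R$ from $p$ to $\partial R$ that
    crosses every arc at most six times.
\end{lemma}

\begin{proof}
    Fix a point $p' \in \partial R$ on no arc. Consider the polygonal
    walks from $p$ to $p'$ that stay in $R$ until their last point,
    and are written as $f_0 \, g_1 f_1 \cdots g_t \, f_t$. Here each
    $g_i$ is a subarc of one of the arcs, each $f_i$ is a path whose
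    relative interior avoids all the arcs, and either may be a single
    point. Any generic path has this form. Choose such a walk with $t$
    minimum.

    An arc $\beta$ cannot meet both $g_i$ and $g_j$ if $j \geq i+3$.
    Otherwise we could go from $g_i$ to $g_j$ along $\beta$, which
    replaces at least two subarcs by one. So $\beta$ meets at most
    three of the $g_i$. Each of these is either contained in $\beta$
    or meets it in a single point.

    Shift the walk slightly to its left, into general position,
    keeping its ends fixed. Near a single common point with $\beta$,
    the new curve crosses each of the two branches of $\beta$ at most
    once. Along a common subarc it runs parallel to $\beta$, and
    crosses it at most once near each end. So it crosses $\beta$ at
    most six times. Erasing loops makes it simple.
\end{proof}

The paths of Lemma~\ref{lem:path} may cross each other, so they do not
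form a tree in which to look for a fundamental cycle. We use parity
instead.

\begin{lemma}
    \label{lem:separator}
    Consider a family of arcs in $R$ with $m \geq 2$ loose ends. Then
    $R$ can be divided into regions with at most $m/2$ loose ends
    each, by walls that cross every arc at most $24$ times.
\end{lemma}

\begin{proof}
    Take a generic triangulation of the closure of $R$, so fine that
    every triangle contains at most one loose end, and every edge
    crosses every arc at most twice. For a vertex $p \in R$ let
    $\pi_p$ be a path from Lemma~\ref{lem:path}, and for a vertex
    $p \in \partial R$ let $\pi_p = \{p\}$. We perturb these paths
    into general position with respect to each other and to the
    triangulation. For a triangle $\Delta = pqr$, let
    \[
        W_\Delta = \partial R \cup \partial\Delta
        \cup \pi_p \cup \pi_q \cup \pi_r .
    \]
    This set has no cut point. Indeed, after one point is deleted,
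    what is left of each of $\partial R$ and $\partial \Delta$ is
    connected, one of the three paths still joins them, and every
    remaining point of a path is connected to one of its ends. So the
    bounded faces of $W_\Delta$ are regions. Inside $R$, an arc
    crosses $W_\Delta$ at most $3 \cdot 2 + 3 \cdot 6 = 24$ times.

    Call a set \emph{heavy} if it contains more than $m/2$ loose ends.
    Assume, for a contradiction, that every $W_\Delta$ has a heavy
    face $F_\Delta$. It contains at least two loose ends, so it lies
    outside $\Delta$.

    Let $e = pq$ be an edge of the triangulation. Together, $\pi_p$,
    $e$ and $\pi_q$ form a curve with both ends on $\partial R$. So
    the faces into which it divides $R$ can be colored with two
    colors, such that the color changes whenever the curve is crossed.
    For every triangle $\Delta$ with edge $e$, the set $F_\Delta$ lies
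    in a single face. Thus exactly one color class is heavy, and it
    contains $F_\Delta$. Let $\varphi_e$ be the indicator function of
    the other class. If $e \subseteq \partial R$ then $\varphi_e = 0$.

    Modulo $2$, the function
    $\varphi_{pq} + \varphi_{qr} + \varphi_{rp}$ changes its value
    exactly across $\partial \Delta$, since each of the three paths is
    counted twice. It vanishes on $F_\Delta$, so it is the indicator
    function of $\Delta$. Now sum this identity over all the
    triangles, at a generic point of $R$. Every inner edge is counted
    twice, so the sum is $0$ modulo $2$. But the point lies in exactly
    one triangle, a contradiction.
\end{proof}

A chord may visit a region of Lemma~\ref{lem:separator} several times.
The next lemma prevents this.

\begin{lemma}
    \label{lem:divide}
    Consider a family of arcs in $R$ with $m \geq 2$ loose ends. Then
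    $R$ can be divided into regions such that
    \begin{enumerate}
        \item[(i)] every region contains at most $m/2$ loose ends,
        \item[(ii)] every chord meets every region in a connected
        (possibly empty) set, and
        \item[(iii)] every arc crosses the walls at most $27$ times.
    \end{enumerate}
\end{lemma}

\begin{proof}
    If there are no chords, use Lemma~\ref{lem:separator}. Otherwise,
    every chord divides $R$ into two regions, which we call its
    \emph{halves}. An arc meets a half in a connected set, and so it
    also meets any intersection of halves in a connected set. It
    follows, by induction, that a nonempty intersection of halves is a
    region: each further chord either misses it or cuts it in two. In
    particular, a cell of the arrangement of the chords is the
    intersection of halves of the chords that bound it, and each of
    these chords contributes one edge to its boundary.

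    Choose a cell $D$ that minimizes the sum, over all loose ends $z$,
    of the number of chords separating $z$ from $D$. Let
    $c_1, \ldots, c_t$ be the chords bounding $D$, in the order of
    their edges around $\partial D$. Stepping over the edge on $c_i$
    changes our position with respect to $c_i$ only, and it does not
    decrease the sum. So the half of $c_i$ that does not contain $D$
    has at most $m/2$ loose ends.

    Let $c_i'$ be a parallel copy of $c_i$, with both ends on
    $\partial R$, shifted very slightly towards $D$. It crosses the
    same arcs as $c_i$, once each, and it separates the loose ends in
    the same way. The copies form an arrangement isomorphic to that of
    $c_1, \ldots, c_t$, and the observations above apply to them too.
    Let $D'$ be its cell corresponding to $D$. The closure of $D'$
    meets none of the original chords. Let $H_i$ be the half of $c_i'$
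    that contains $D'$, and set
    \[
        K_i = H_1 \cap \cdots \cap H_i .
    \]
    Thus $K_1 \supseteq \cdots \supseteq K_t = D'$ are regions, and an
    arc crosses each $\partial K_i$ at most twice.

    We claim that an original chord $s$ crosses $\partial K_i$ at most
    \emph{once} inside $K_1$. The set $\partial K_i \cap K_1$ lies on
    $c_2', \ldots, c_i'$. Let $1 < j < i$. At each end of its edge of
    $D'$, the curve $c_j'$ either ends on $\partial R$, or leaves
    $H_{j-1}$ or $H_{j+1}$ and never returns. Hence $c_j'$ meets
    $\partial K_i$ only in this edge, which $s$ avoids. So $s$ can
    meet $\partial K_i \cap K_1$ only on $c_i'$, and the claim
    follows.

    By the claim, every $s \cap K_i$ is an initial or a final portion
    of the arc $s \cap K_1$ (possibly empty, or all of it). These
    portions are nested, and therefore
    \begin{equation}
        \label{eq:connected}
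        s \cap \bigl( K_i \setminus \overline{K_j} \,\bigr)
        \text{ is connected, for all } 1 \leq i \leq j \leq t .
    \end{equation}

    Let $i$ be the largest index for which $K_i$ contains at least
    $m/2$ loose ends. It exists, as $K_1$ has this property. We use
    $c_1'$ and $\partial K_i$ as walls. Each of the two parts
    $R \setminus \overline{K_1}$ and $K_1 \setminus \overline{K_i}$
    has at most $m/2$ loose ends. It remains to divide $K_i$.
    \begin{itemize}
        \item If $i < t$, we cut $K_i$ along $c_{i+1}'$. The part
        $K_{i+1}$ has fewer than $m/2$ loose ends, by the choice of
        $i$. The part $K_i \setminus \overline{K_{i+1}}$ lies outside
        $H_{i+1}$, so it has at most $m/2$.

        \item If $i = t$ and $K_t = D'$ has more than $m/2$ loose
        ends, then it has at least two. We divide it by applying
        Lemma~\ref{lem:separator} to the portions of the arcs inside
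        it. Each arc has at most one such portion.
    \end{itemize}
    In the remaining case $K_t$ has exactly $m/2$ loose ends, and we
    leave it as it is.

    The closed curve $\partial K_1$ shares an arc with $\partial R$,
    and $\partial K_i$ shares an arc with $\partial K_1$. So their
    union has no cut point, and the components of all our parts are
    regions. We have checked (i). Property (ii) holds for
    $R \setminus \overline{K_1}$ and $K_{i+1}$, which are
    intersections of halves. It holds for the two differences by
    \eqref{eq:connected}, and inside $D'$ because no chord enters
    $D'$. Finally, an arc crosses the walls at most $1 + 2 + 24$
    times.
\end{proof}

\subsection{Placing the cuts}

Let $S$ be a family of $n$ pseudo-segments. For a region $R$, let
$S_R$ consist of the closures of the components of $\sigma \cap R$,
over all $\sigma \in S$. Its loose ends are the endpoints of $S$ that
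lie in $R$. We build a tree of regions. The root is a square
containing all of $S$. If a region $R$ has at least two loose ends,
its children are obtained by applying Lemma~\ref{lem:divide} to $S_R$.
A wall has different regions on its two sides, so $S_{R'}$ is a family
of arcs in $R'$ for every child $R'$.

Whenever a region $R$ is divided, we add to a set $X$ all the points
at which the new walls cross an arc of $S_R$ \emph{that has a loose
end}. Chords are not marked. Regions are divided at no more than
$\log_2 (2n)$ depths, and at each depth a curve of $S$ has at most two
arcs with a loose end. Hence
\begin{equation}
    \label{eq:count}
    \text{every curve of $S$ contains at most $54 \log_2 (2n)$ points
    of $X$.}
\end{equation}

The set $X$ splits the curves into \emph{pieces}. Going down the tree,
an arc with a loose end is split into arcs of the children, and those
that are chords are never split again. So every piece $p$ is an arc of
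$S_R$ for some region $R$ of the tree, its \emph{home}, such that the
following hold.
\begin{enumerate}
    \item[(P1)] Either $p$ is a chord of $R$, or $R$ is a leaf and $p$
    is the only arc of $S_R$ with a loose end.
    \item[(P2)] The piece $p$ meets every descendant of $R$ in a
    connected set.
\end{enumerate}
Property (P2) follows by induction from Lemma~\ref{lem:divide}~(ii),
since the portion of a chord inside a child is a chord of that child.

\begin{lemma}
    \label{lem:blocks}
    The set $X$ blocks $S$.
\end{lemma}

\begin{proof}
    Assume otherwise, and among the bad cycles that avoid $X$ choose
    one, $C$, whose interior is minimal under inclusion.

    We first show that a piece $p$ through a reflex corner $v$ of $C$
    has an endpoint in the interior of $C$ (a similar step appears in
    \cite[Observation 2.1]{ABR18}). Follow $p$ from $v$ into the
    interior. If it returns to $C$, let $z$ be the first point where
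    it does. The path from $v$ to $z$ divides the interior in two, and
    yields two smaller cycles that avoid $X$. At $v$, three quadrants
    are split as $1+2$, which creates one convex corner. At most two
    are created at $z$, and none elsewhere. So the two cycles have at
    most $2+1+2 = 5$ convex corners in total, and one of them is bad.
    This contradicts the choice of $C$.

    Every side of $C$ lies in the relative interior of one piece, and
    hence inside the home of this piece. Call a side \emph{reflex} if
    at least one of its ends is a reflex corner. The cycle has at
    least three corners, of which at most two are convex. So at most
    one side is not reflex, and the reflex sides form a path or all of
    $C$.

    Among the pieces that carry a reflex side, let $p$ be one whose
    home $R$ has the smallest depth. Two regions of the tree are
    either disjoint or nested, and the homes of consecutive sides have
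    a corner in common. Walking along the reflex sides, starting on
    $p$, we see that all their homes are contained in $R$. We may also
    assume that $p$ is a chord of $R$. If it is not, then $R$ is a
    leaf by (P1). The other piece at a reflex corner of its side then
    has home $R$ as well, and is a chord, so we use it instead of $p$.

    If there is a side that is not reflex, let $s$ be the piece that
    carries it. Both ends of this side are in $R$. Either the home of
    $s$ is contained in $R$, or $R$ is a descendant of this home, and
    then $s \cap R$ is connected by (P2). In both cases the side lies
    in $R$.

    Thus $C \subseteq R$, and since $R$ is simply connected it
    contains the interior of $C$. So $p$ has an endpoint in $R$, which
    is impossible for a chord of $R$.
\end{proof}

The set $X$ contains no vertex of $G(S)$. Combining \eqref{eq:count}
with Lemma~\ref{lem:blocks} and Lemma~\ref{lem:block}~(B) gives the
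upper bound.

\begin{theorem}
    \label{thm:upper}
    Any family of $n$ pseudo-segments can be made extendible by
    cutting each curve at most $162 \log_2 (2n)$ times. It can also be
    made extendible by cutting at no more than $270\, n \log_2 (2n)$
    of its crossing points.
\end{theorem}

\begin{remark}
    \label{rem:multiple}
    The bound of $O(\log n)$ cuts per curve holds even if many curves
    may cross at one point. Take a small disk around each such point,
    and redraw the curves inside it as generic straight chords. Any
    two of them still cross, as their ends alternate on the boundary.
    A cycle $C$ of the original graph turns into a cycle $C'$ that
    follows the same one or two curves in each disk. A convex corner
    of $C'$ comes from a rainbow of $C$, since the inner angle of $C$
    there lies on one side of each of the two curves, and so contains
    at most one branch of every curve. Thus, if $C$ has at most two
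    rainbows then $C'$ is bad. Take the set $X$ for the new family,
    and replace each of its points inside a disk by two points of the
    same curve, one just before the disk and one just after it. Now
    cut three times next to each point, and apply
    Theorem~\ref{thm:abr}.
\end{remark}

\subsection{Few crossings, and drawings of graphs}

\begin{corollary}
    Let $n \geq 3$ and $n \leq \chi \leq n^2$. In the worst case, a
    family of $n$ pseudo-segments with at most $\chi$ crossings needs
    $\Theta( n \log (2\chi/n) )$ cuts to become extendible.
\end{corollary}

\begin{proof}
    For the lower bound, let $m = \lfloor \chi/n \rfloor$. If
    $m \geq 108$, take $\lfloor n/m \rfloor$ disjoint copies of the
    family of Theorem~\ref{thm:lower} with $m$ curves. Otherwise, take
    $\lfloor n/3 \rfloor$ disjoint hooks. In both cases there are at
    most $\chi$ crossings, and we pad with isolated segments.

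    For the upper bound we use a theorem of Lipton and Tarjan
    \cite{LT80}: for any $\rho \geq 1$, a planar graph with $N$
    vertices has $O(N/\sqrt{\rho})$ vertices whose removal leaves
    components with at most $\rho$ vertices. For $G(S)$ we have
    $N \leq 3\chi$, so $\rho = (\chi/n)^2$ gives $O(n)$ vertices. Mark
    one point on every edge incident to them, and erase tiny arcs
    around these $O(n)$ points. We are left with $O(n)$
    pseudo-segments, each containing a vertex of $G(S)$, and so each
    connected component consists of at most $2\rho$ of them. A bad
    cycle that avoids the marked points is a bad cycle of one
    component. By \eqref{eq:count} and Lemma~\ref{lem:blocks}, all the
    components are blocked by $O(n \log (4\rho))$ points. Now apply
    Lemma~\ref{lem:block}~(B).
\end{proof}

In a \emph{simple} drawing of a graph, the edges are simple arcs, any
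two of them share at most one point, which is a common endpoint or a
crossing, and no three cross at one point. The drawing is
\emph{pseudolinear} if its set of edges is extendible.

\begin{corollary}
    A simple drawing of a graph with $n \geq 2$ edges becomes
    pseudolinear after each edge is subdivided $O(\log n)$ times. Some
    drawings need $\Omega(n \log n)$ subdivisions in total.
\end{corollary}

\begin{proof}
    Removing a short initial and final portion of each edge leaves a
    family of pseudo-segments. Subdivide it as in
    Theorem~\ref{thm:upper}, and subdivide each removed portion three
    times. A cycle either is a cycle of the shortened family, or
    contains an entire removed portion. In both cases it has three
    rainbows. For the lower bound, view the family of
    Theorem~\ref{thm:lower} as a drawing of a matching.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

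Making pseudo-segments extendible costs a logarithmic factor in the
worst case, whether or not the curves are monotone. In particular,
where an application of Chan's theorem loses this factor, the loss
cannot be avoided by a better bound on the number of cuts for general
pseudo-segments.

We do not know how well the minimum number of cuts can be approximated
for a given family of non-monotone curves. By Lemma~\ref{lem:block},
this is the problem of hitting the bad cycles, and it is natural to
ask for the integrality gap of its linear programming relaxation. It
would also be interesting to know whether the logarithmic factor is
needed for pseudo-segments that are algebraic arcs of bounded degree,
such as arcs of circles.

\end{document}
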